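\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\W}{\mathscr{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ec}{\prec_\exists}
\newcommand{\rt}[2]{\sqrt[\leftroot{2}\uproot{3}{#1}]{#2}}
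\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title[The Nullstellensatz over large fields]{An elementary proof of the
Nullstellensatz over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Uribe Rinc\'on proved that an infinite perfect field $K$ is large if and only
if the holomorphy rings of rational places of the fields $K(X_1,\dots,X_n)$ yield a Nullstellensatz.
Their proof depends on Kuhlmann's theorem that a perfect large field is existentially closed in
every extension with a rational place, and through it on the model theory of tame fields. We give a
short proof of both theorems, in all characteristics, from classical ramification theory. The main
step moves a rational valuation of rank one to a nearby valuation of rank two without changing a
decomposition group. An induction on the transcendence degree does the rest.
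\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be an infinite field and $X=(X_1,\dots,X_n)$. For an ideal $I\subseteq K[X]$, denote by
$Z_K(I)$ its set of zeros in $K^n$, and by $J(Z_K(I))$ the ideal of all polynomials that vanish on
this set. Cubides Kovacsics and Uribe Rinc\'on \cite{CU} proposed to describe the latter ideal by
allowing denominators in the usual radical. To a ring $K[X]\subseteq A\subseteq K(X)$ they attach
the \emph{$A$-radical}
\[
  \rt{A}{I}:=\{g\in K[X]: g^m\in IA\text{ for some }m\geq1\},
\]
and they write $A\in\W_{K,n}$ if $\rt{A}{I}=J(Z_K(I))$ for all $I$.

Call a valuation on an extension $F/K$ \emph{rational} if it is trivial on $K$ and its residue field
is $K$. The ring of interest here is the \emph{rational holomorphy ring}
\[
  A_n(K):=\bigcap_{v\in\mathcal S_n}\OO_v,\qquad
  \mathcal S_n:=\{v\text{ rational on }K(X)/K: K[X]\subseteq\OO_v\}.
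\]
Whether it lies in $\W_{K,n}$ is decided by a property introduced by Pop \cite{pop}: the field $K$
is \emph{large} if each smooth curve over $K$ has either no $K$-point or infinitely many. Largeness
concerns smooth points, whereas a rational valuation of a function field need not come with a smooth
centre. This raises the following question.

\begin{quote}
\emph{Can one pass from a rational valuation to rational points without resolving singularities or
eliminating wild ramification?}
\end{quote}

\subsection*{Main results}
We answer this question affirmatively for perfect fields, and obtain a short proof of the main
theorem of \cite{CU}, which is Theorem B there.

\begin{restatable}[Cubides Kovacsics--Uribe Rinc\'on]{theoremA}{thmMain}\label{thmA}
For an infinite perfect field $K$, the following conditions are equivalent:
\begin{enumerate}
  \item[(i)] $K$ is large;
  \item[(ii)] $A_n(K)\in\W_{K,n}$ for all $n\geq1$;
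  \item[(iii)] $A_2(K)\in\W_{K,2}$.
\end{enumerate}
The implication \textup{(iii)}$\Rightarrow$\textup{(i)} holds for imperfect fields as well.
\end{restatable}

The difficulty is in (i)$\Rightarrow$(ii). In \cite{CU} it is carried by the next result
\cite[Theorem 17]{kuhlmann-places}, which we prove here rather than quote. We write $K\ec F$, and
say that $K$ is \emph{existentially closed} in $F$, if every finite system of polynomial equations
and inequations over $K$ that is solvable in $F$ is solvable in $K$.

\begin{restatable}[Kuhlmann]{theoremA}{thmEC}\label{thmB}
If $K$ is perfect and large and $F/K$ has a rational valuation, then $K\ec F$.
\end{restatable}

The idea is to change the valuation. A rational valuation of rank at least two splits the problem
into two problems of smaller transcendence degree, so only rank one is an obstacle. In that case we
view the valuation as a point over the affine line, and replace it by the valuation of rank two
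lying just outside a small disc around that point. We must show that the residue field does not
grow, and for this it suffices that a certain decomposition group does not shrink. This group is a
$p$-group. Hence only its quotients of order $p$ need to be examined, and these are given by single
Artin--Schreier equations. No tower of extensions is analysed, and the defect plays no role.

\subsection*{Relation to previous work}
Kuhlmann derived Theorem~\ref{thmB} from the Ax--Kochen--Ershov principle for tame fields
\cite{kuhlmann-tame}, extending work with Prestel in characteristic zero \cite{KP}. That principle
rests on the generalized stability theorem \cite{kuhlmann-I} and on henselian rationality
\cite{kuhlmann-II}. Ducros and Loeser \cite{DL} recently reproved henselian rationality by means of
stable completions. Theorem~\ref{thmB} also follows from Temkin's inseparable local uniformization
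\cite{temkin-insep}; see \cite[\S2]{ADF}. None of these results is used below. We do not address
imperfect large fields, for which see \cite{ADF,KK}.

Our contribution is the proof of Theorem~\ref{thmB}, and in particular the direct proof of
Proposition~\ref{prop:rank}. The statement of that proposition is known: it follows from the density
of rational places of maximal rank \cite[\S1.2]{kuhlmann-places}, obtained there with tame fields.
Several ingredients are borrowed. Moving a valuation along a path in a disc, within an induction,
is a method of Kedlaya \cite{kedlaya}. Removing $p$-th powers from Artin--Schreier equations is
standard, and is central to \cite{kuhlmann-I,kuhlmann-II,temkin-stable}. The reduction to subgroups
of index $p$ imitates the familiar proof that a connected \'etale Galois $p$-cover of the affine line
over an algebraically closed field of characteristic $p$ is totally ramified at infinity.

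The domination property, and the ultraproduct argument that leads from Theorem~\ref{thmB} to
Theorem~\ref{thmA}, come from \cite{CU}; we include short proofs. For non-large fields we also follow
their idea, but a composition of places replaces their power series construction.

\subsection*{AI Disclaimer}
This note, including its proofs, was written by an AI model, independently of the authors of
\cite{CU}. It has not been refereed or formally verified.

\subsection*{Organization and conventions}
Section~\ref{sec:setup} lists the standard facts we use and reduces the Nullstellensatz to principal
ideals. Section~\ref{sec:ec} proves Theorem~\ref{thmB}, and Section~\ref{sec:characterization} proves
Theorem~\ref{thmA}.

For a valuation $v$ on $F$ we write $\OO_v$, $vF$ and $Fv$ for its ring, value group and residue
field. Valuations with the same ring are identified. A nontrivial valuation $v$ either has rank one,
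and is then taken to be real-valued, or admits a coarsening $u$ with
$\OO_v\subsetneq\OO_u\subsetneq F$. Algebraic extensions preserve the rank. The \emph{sign} of a value
is positive, zero or negative. The phrase \emph{almost all} refers to a fixed non-principal
ultrafilter $\mathcal U$ on $\NN$.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Valuations and large fields}
The following facts are in the textbooks \cite[Chapters 2--5]{EP} and
\cite[Chapter II]{neukirch}. In the first three, $N/E$ is a normal extension, $v$ is a valuation on
$N$, and $D_v\subseteq\Aut(N/E)$ is its \emph{decomposition group}, the stabilizer of $\OO_v$.
\begin{enumerate}
  \item[(V1)] The extensions of $v|_E$ to $N$ are the $v\circ\tau$ with $\tau\in\Aut(N/E)$. The
    natural map $D_v\to\Aut(Nv/Ev)$ is surjective.
  \item[(V2)] If $N/E$ is finite Galois, the fixed field of $D_v$ has value group $vE$. If moreover
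    $v$ has rank one, then $E$ is dense in this fixed field.
  \item[(V3)] Suppose that $N/E$ is finite Galois, $Ev$ is algebraically closed of characteristic
    $p\geq0$, and $vE$ is divisible by all primes other than $p$. Then $D_v$ equals the ramification
    group. It is therefore a $p$-group if $p>0$, and trivial if $p=0$.
  \item[(V4)] If $v_0,\dots,v_s$ are distinct valuations of rank one on a field, some element $h$
    satisfies $v_0(h)>0$ and $v_i(h)<0$ for $1\leq i\leq s$.
  \item[(V5)] Henselization preserves the residue field. Algebraic extensions and coarsenings of
    henselian valuations are henselian.
\end{enumerate}
We also need two basic properties of large fields; see \cite{pop} and \cite[\S2]{ADF}.
\begin{enumerate}
  \item[(L1)] A field with a nontrivial henselian valuation is large.
  \item[(L2)] Large fields form an elementary class, so an ultrapower of a large field is large.
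\end{enumerate}

\subsection{The domination property}
Fix $a\in K^n$ and an ordering of the variables. Send a nonzero polynomial to the lexicographically
least exponent of its expansion in powers of $X-a$. This defines a valuation $v\in\mathcal S_n$, and
a polynomial $f$ satisfies $v(f)>0$ exactly when $f(a)=0$. The rings of these \emph{lexicographic
valuations} are those of the iterated evaluation places of \cite{CU}. Their intersection is denoted
by $E_n(K)$, and it contains $A_n(K)$.

\begin{definition}
A ring $K[X]\subseteq A\subseteq K(X)$ has the \emph{domination property} if, whenever
$f,g\in K[X]$ and $Z_K(f)\subseteq Z_K(g)$, some power of $g$ lies in $fA$.
\end{definition}

\begin{lemma}\label{lem:domination}
A ring $K[X]\subseteq A\subseteq E_n(K)$ lies in $\W_{K,n}$ if and only if it has the domination
property.
\end{lemma}

\begin{proof}
Necessity is the case $I=(f)$ of the definition of $\W_{K,n}$. For sufficiency, let
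$I=(f_1,\dots,f_r)$. If $g^m\in IA$ and $a\in Z_K(I)$, then a lexicographic valuation at $a$ is
nonnegative on $A$ and positive on $I$. It is thus positive on $g$, so $g(a)=0$. This gives
$\rt{A}{I}\subseteq J(Z_K(I))$.

If $K$ is algebraically closed, the opposite inclusion follows from Hilbert's Nullstellensatz.
Otherwise, homogenizing a nonconstant polynomial without roots gives a binary form $q$ whose only
zero in $K^2$ is the origin. Then $f:=q(f_1,q(f_2,\dots,q(f_r,0)\dots))$ belongs to $I$ and
$Z_K(f)=Z_K(I)$. By domination, each $g\in J(Z_K(I))$ has a power in $fA\subseteq IA$.
\end{proof}

\begin{remark}
The lemma also gives the general Nullstellensatz $E_n(K)\in\W_{K,n}$ of \cite[Theorem A]{CU}, for
any infinite $K$. Let $Z_K(f)\subseteq Z_K(g)$. We may assume $g\neq0$, and hence $f\neq0$. We claim
that $mv(g)\geq v(f)$ for $m>\deg f$ and every lexicographic valuation $v$. We may take $a=0$ with the
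standard ordering, and assume $v(f)\neq0$. Let $l$ be the position of the first nonzero entry of
$v(f)$. Every monomial of $f$ involves one of $X_1,\dots,X_l$. So $f$, and therefore $g$, vanishes on
the subspace $X_1=\dots=X_l=0$ of $K^n$. As $K$ is infinite, every monomial of $g$ involves one of
these variables too. Thus $v(g)$ is at least the $l$-th unit vector, and the claim follows.
\end{remark}

\section{Rational valuations and existential closedness}\label{sec:ec}

The main step towards Theorem~\ref{thmB} does not involve largeness.

\begin{proposition}\label{prop:rank}
Let $K$ be perfect and let $F/K$ be finitely generated of transcendence degree at least two. If $F/K$
has a rational valuation $v$ of rank one, then it has a rational valuation of rank two.
\end{proposition}

\subsection{Approximation by valuations of rank two}

\begin{convention}\label{conv}
Let $K,F,v$ be as in Proposition~\ref{prop:rank}, and let $p\geq0$ be the characteristic. Extend $v$
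to a real-valued valuation on an algebraic closure $\bar F$. Its residue field is the algebraic
closure $\bar K\subseteq\bar F$ of $K$. Choose $K\subseteq k\subseteq F$ such that $F/k$ has
transcendence degree one, and let $C\subseteq\bar F$ be the algebraic closure of $k$. Since $k\neq K$
and $v$ is rational on $F$, it is nontrivial on $k$. Hence $vC$ is divisible and dense in $\RR$.

Let $\Lambda\subseteq\QQ$ be the group of fractions with denominator not divisible by $p$; thus
$\Lambda=\QQ$ if $p=0$. We choose an element $x\in F\setminus C$ and a ring $R$ as follows.
\begin{itemize}
  \item[] \emph{Case 1: $vF\subseteq vC$.} Take any $x\in F\setminus C$, and put $R:=C[x]$.
  \item[] \emph{Case 2: $vF\not\subseteq vC$.} Take $x\in F^\times$ with $v(x)\notin vC$, choose
    compatible powers $x^i\in\bar F$ for $i\in\Lambda$, and put $R:=\bigoplus_{i\in\Lambda}Cx^i$.
\end{itemize}
As $K$ is perfect, a rational valuation stays rational in a purely inseparable extension. We may
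therefore assume that the finite extension $F/k(x)$ is separable. Let $E$ be the fraction field of
$R$, and let $N$ be the compositum of $E$ with the Galois closure of $F/k(x)$. Then $N/E$ is finite
Galois. Let
\[
  D\subseteq\Gal(N/E)\qquad\text{and}\qquad G\subseteq\Aut(\bar F/F)
\]
be the decomposition groups of $v$. The group $G$ fixes $x$ and preserves $C$, $E$ and $N$.
\end{convention}

Put $\delta:=\sup_{c\in C}v(x-c)\in\RR\cup\{\infty\}$. In Case 1 the supremum is not attained.
Indeed, for $c\in C$ we have $v(x-c)=v(b)$ for some $b\in C$, and if $\lambda\in\bar K$ is the residue
of $(x-c)/b$, then $v(x-c-\lambda b)>v(x-c)$. In Case 2 the nonzero terms of any element of $R$ have
distinct values, and $\delta=v(x)$.

\begin{lemma}\label{lem:dense}
The ring $R$ is dense in $E$. The group $D$ is a $p$-group if $p>0$, and is trivial if $p=0$.
\end{lemma}

\begin{proof}
Every nonzero $z\in R$ has the form $u(1+\varepsilon)$ with $u\in R^\times$, $\varepsilon\in R$ and
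$v(\varepsilon)>0$. In Case 2, let $u$ be the term of least value. In Case 1 it is enough to treat
$z=x-c$; choose $c'\in C$ with $v(x-c')>v(x-c)$ and take $u=c'-c$. The geometric series now shows
that $1/z$ lies in the closure of $R$, so $R$ is dense in $E$. Moreover $vE=v(R^\times)$ is $vC$ or
$vC+\Lambda v(x)$, and $Ev=\bar K$. Thus (V3) applies.
\end{proof}

Choose $\gamma_1<\gamma_2<\cdots$ in $vC$ tending to $\delta$, and $c_j\in C$ with
$v(x-c_j)>\gamma_j$. In Case 2 take $c_j=0$. For a nonzero element of $R$, set
\begin{equation}\label{eq:w}
  w_j\Bigl(\sum_i\alpha_i(x-c_j)^i\Bigr):=\min_{\alpha_i\neq0}\bigl(v(\alpha_i)+i\gamma_j,\,-i\bigr)
  \in\RR\times\Lambda\qquad(\alpha_i\in C),
\end{equation}
with the lexicographic order. The minimum is attained by exactly one term. Hence $w_j$ defines a
valuation on $E$, trivial on $\bar K$ and with residue field $Cv=\bar K$. Its value group contains
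$vC\times\ZZ$, so its rank is two.

\begin{lemma}\label{lem:approx}
Each $w_j$ is $G$-invariant on $E$. The $w_j$ can be extended to $N$ in such a way that
\begin{equation}\label{eq:sign}
  \text{for each $z\in N$, the values $w_j(z)$ and $v(z)$ have the same sign for almost all $j$.}
\end{equation}
\end{lemma}

\begin{proof}
We first prove invariance, and \eqref{eq:sign} for $z\in E^\times$. In Case 1, writing
$x-c=(x-c_j)+(c_j-c)$ gives
\[
  w_j(x-c)=\min\{(v(x-c),0),\,(\gamma_j,-1)\}\qquad(c\in C).
\]
The right side does not change when $c$ is replaced by $\sigma c$ with $\sigma\in G$, and it equals
$(v(x-c),0)$ for large $j$. Factoring $z$ into linear factors, we see that $w_j$ is invariant and
that $w_j(z)=(v(z),0)$ for large $j$.

In Case 2, invariance holds because $G$ multiplies each $x^i$ by roots of unity. In a nonzero element
of $R$, the term of least $v$-value has least $w_j$-value for large $j$. So there are
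$\alpha\in C^\times$ and $i\in\Lambda$ with $v(z)=v(\alpha)+i\delta$ and
$w_j(z)=(v(\alpha)+i\gamma_j,-i)$ for large $j$. If $v(z)\neq0$, the signs eventually agree. If
$v(z)=0$, then $i=0$ since $\delta\notin vC$, and so $w_j(z)=0$.

Now extend each $w_j$ to $N$ arbitrarily. The set of $z\in N$ with $w_j(z)\geq0$ for almost all $j$
is a valuation ring of $N$, and its intersection with $E$ is $\OO_v\cap E$. By (V1), after composing
all the $w_j$ with one element of $\Gal(N/E)$, this ring is $\OO_v\cap N$. Applying this to $z$ and
$1/z$ gives \eqref{eq:sign}.
\end{proof}

\subsection{The decomposition group is preserved}
Fix such extensions, and let $D_j\subseteq\Gal(N/E)$ be the decomposition group of $w_j$.

\begin{lemma}\label{lem:separate}
For almost all $j$ the following holds: if $\sigma\in G$ and $\tau\in\Gal(N/E)$ satisfy
$w_j\circ\sigma=w_j\circ\tau$ on $N$, then $\tau\in D$. In particular, $D_j\subseteq D$.
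\end{lemma}

\begin{proof}
By (V4) there is $h\in N$ with $v(h)>0$ and $v(\tau h)<0$ for all $\tau\in\Gal(N/E)\setminus D$. For
almost all $j$, the signs of $w_j$ and $v$ agree on the finitely many conjugates of $h$ in $N$ over
$k(x)$. For such $j$, the signs of $v(\tau h)$, $w_j(\tau h)$, $w_j(\sigma h)$ and
$v(\sigma h)=v(h)$ coincide. Hence $\tau\in D$. The last assertion is the case $\sigma=1$.
\end{proof}

\begin{lemma}\label{lem:key}
$D_j=D$ for almost all $j$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:dense} and~\ref{lem:separate} we may assume $p>0$. Every proper subgroup of the
$p$-group $D$ lies in a normal subgroup of index $p$. It is therefore enough to fix such a normal
subgroup $H$ and to show that $D_j\not\subseteq H$ for almost all $j$.

By Artin--Schreier theory, there is $\theta\in N^H$ whose $D$-orbit is $\theta+\FF_p$, and
$a:=\theta^p-\theta$ lies in $N^D$. By (V2) and Lemma~\ref{lem:dense}, there is $b\in R$ with
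$v(a-b)>0$. By \eqref{eq:sign}, also $w_j(a-b)>0$ for almost all $j$.

Expand $b$ in powers of $x-c_j$ and work modulo $\{e^p-e:e\in R\}$. Since $C$ is algebraically
closed, we may delete the constant term, and we may replace a term $\alpha(x-c_j)^{i}$ with
$0\neq i\in p\Lambda$ by $\alpha^{1/p}(x-c_j)^{i/p}$. After finitely many steps we obtain
\[
  b=e_j^p-e_j+b_j,\qquad e_j\in R,\qquad b_j=\sum_{i\notin p\Lambda}\beta_{ij}(x-c_j)^i\in R.
\]
In Case 2 we take $e_j$ and $b_j$ independent of $j$. The element $\eta:=\theta-e_j\in N^H$ satisfies
\begin{equation}\label{eq:AS}
  \eta^p-\eta=b_j+(a-b).
\end{equation}
The $D$-orbit of $\eta$ is $\eta+\FF_p$, so all elements of this set have the same $v$-value. This
value is at most $0$, because two of the elements differ by $1$. Their product is $\eta^p-\eta$, so
\eqref{eq:AS} gives $v(b_j)\leq0$.

It follows that $w_j(b_j)\leq0$ for almost all $j$. In Case 2 this is \eqref{eq:sign}. In Case 1,
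some term of $b_j$ satisfies $v(\beta_{ij})+i\,v(x-c_j)\leq0$, and then $v(\beta_{ij})+i\gamma_j<0$
because $i>0$ and $\gamma_j<v(x-c_j)$.

By \eqref{eq:w}, the second coordinate of $w_j(b_j)$ is not in $p\Lambda$. Hence $w_j(b_j)$ is
strictly negative, and it is not divisible by $p$ in $w_jE$. Now \eqref{eq:AS} forces
$p\,w_j(\eta)=w_j(b_j)$, so $w_j(\eta)\notin w_jE$. By (V2), $\eta$ is not fixed by $D_j$. Since it is
fixed by $H$, we conclude that $D_j\not\subseteq H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Fix $j$ for which Lemmas~\ref{lem:separate} and~\ref{lem:key} both hold, and put $w:=w_j$. Let
$\sigma\in G$. Since $w\circ\sigma$ and $w$ agree on $E$, (V1) gives $w\circ\sigma=w\circ\tau$ on $N$
for some $\tau\in\Gal(N/E)$. Then $\tau\in D=D_j$, so $w\circ\sigma=w$.

The residue field $Nw$ is algebraic over $Ew=\bar K$, hence equal to $\bar K$. Let
$z\in F\cap\OO_w$ have residue $\lambda\in\bar K$. For $\sigma\in G$ we get
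$w(z-\sigma\lambda)=w(\sigma(z-\lambda))>0$, so $\sigma\lambda=\lambda$. As $Fv=K$, (V1) shows that
$G$ induces all of $\Gal(\bar K/K)$, and therefore $\lambda\in K$. Thus $w|_F$ is rational. It has
rank two because $N/F$ is algebraic.
\end{proof}

\subsection{Induction on the transcendence degree}

\thmEC*

\begin{proof}
A solution of a finite system lies in a finitely generated subextension, on which the valuation is
still rational. So it suffices to treat extensions of finite transcendence degree $d$. We use
induction on $d$, for all perfect large fields at once, and at each stage we may assume that $F/K$ is
finitely generated.

If $d=0$, the valuation is trivial and $F=K$. If $d=1$, then $F$ is the function field of a smooth
projective curve, and the valuation is a $K$-point of it. By largeness the curve has infinitely many
$K$-points. A solution in $F$ is a tuple of rational functions, and its value at all but finitely
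many of these points is a solution in $K$.

Let $d\geq2$. By Proposition~\ref{prop:rank}, $F/K$ has a rational valuation $w$ of rank at least
two. Let $M$ be the perfect hull of the henselization of $(F,w)$. On $M$ the valuation $w$ is
henselian and still rational. Choose a coarsening $u$ with $\OO_w\subsetneq\OO_u\subsetneq M$, and a
maximal subfield $L$ of $\OO_u$ containing $K$.

Since $\OO_u$ is integrally closed, $L$ is algebraically closed in $M$. Hence $L$ is perfect and
$w|_L$ is henselian. We claim that $L$ maps onto $Mu$. If $z\in\OO_u$ had residue transcendental over
$L$, then $L(z)\subseteq\OO_u$, contradicting maximality. So each element of $Mu$ is separably
algebraic over $L$. As $u$ is henselian, it lifts to an element of $M$ algebraic over $L$, that is, to
an element of $L$. This proves the claim: $u$ is rational on $M/L$.

The valuation $w$ is nontrivial on $L$, for otherwise $\OO_u=L+\mathfrak m_u\subseteq\OO_w$. So $L$ is
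large by (L1). The extensions $L/K$ and $M/L$ carry the nontrivial rational valuations $w|_L$ and $u$.
Both are therefore transcendental, and so both have transcendence degree less than $d$. By induction
$K\ec L\ec M$, and hence $K\ec F$.
\end{proof}

\section{The characterization of large fields}\label{sec:characterization}

\subsection{Non-large fields}

\begin{proposition}\label{prop:nonlarge}
If an infinite field $K$ is not large, then $A_2(K)$ does not have the domination property.
\end{proposition}

\begin{proof}
Take a smooth integral $K$-curve whose set of $K$-points is finite and nonempty, and let $F$ be its
function field. One of these points gives a rational valuation $v$ on $F$, with uniformizer $t$. By
smoothness $dt$ spans $\Omega_{F/K}$, so $F/K(t)$ is finite separable. Write $F=K(t,y)$. Multiplying
$y$ by a power of $t$, we may assume $v(y)\geq0$.

Let $f\in K[X_1,X_2]$ be irreducible with $f(t,y)=0$. The plane curve $f=0$ is birational to the given
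curve, so $Z_K(f)$ is finite. Choose a nonzero $g\in K[X_1]$ vanishing on $Z_K(f)$. Then $f\nmid g$,
because $g(t)\neq0$.

The discrete valuation ring $B:=K[X_1,X_2]_{(f)}$ has residue field $F$. The preimage of $\OO_v$ in
$B$ is a valuation ring of $K(X_1,X_2)$ that contains $K[X_1,X_2]$ and has residue field $K$. Hence
$A_2(K)\subseteq B$. But $g$ is a unit of $B$ and $f$ is not, so no power of $g$ lies in $fA_2(K)$.
\end{proof}

\subsection{Perfect large fields}

\begin{proposition}\label{prop:large}
If $K$ is perfect and large, then $A_n(K)$ has the domination property for all $n\geq1$.
\end{proposition}

\begin{proof}
Let $Z_K(f)\subseteq Z_K(g)$, and suppose that no power of $g$ lies in $fA_n(K)$. Then $g\neq0$, and so
$f\neq0$ since $K$ is infinite. For each $m\geq1$ choose $v_m\in\mathcal S_n$ with
$m\,v_m(g)<v_m(f)$.

The ultraproduct $\OO:=\prod_m\OO_{v_m}/\mathcal U$ is a valuation ring. It contains $K[X]$ and the
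ultrapower $K^*:=K^{\NN}/\mathcal U$, and its residue field is $K^*$. No power $g^r$ lies in $f\OO$,
since $r\,v_m(g)<v_m(f)$ for all $m\geq r$. Hence some prime ideal $\mathfrak q$ of $\OO$ contains $f$
but not $g$.

The quotient $\OO/\mathfrak q$ is again a valuation ring containing $K^*$ with residue field $K^*$, and
the image of $X$ in it solves the system $f=0$, $g\neq0$. The field $K^*$ is perfect, and it is large
by (L2). Theorem~\ref{thmB}, applied to the fraction field of $\OO/\mathfrak q$, gives a solution in
$K^*$. By \L o\'s's theorem there is a solution in $K$, contradicting $Z_K(f)\subseteq Z_K(g)$.
\end{proof}

\thmMain*

\begin{proof}
By Lemma~\ref{lem:domination}, $A_n(K)\in\W_{K,n}$ if and only if $A_n(K)$ has the domination
property. Thus Proposition~\ref{prop:large} gives (i)$\Rightarrow$(ii), and (iii) is a special case of
(ii). Proposition~\ref{prop:nonlarge}, which does not assume $K$ perfect, gives
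(iii)$\Rightarrow$(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF}
S.~Anscombe, P.~Dittmann and A.~Fehm, \emph{Axiomatizing the existential theory of
$\mathbb F_q(\!(t)\!)$}, Algebra Number Theory \textbf{17} (2023); arXiv:2205.05438.

\bibitem{CU}
P.~Cubides Kovacsics and S.~Uribe Rinc\'on, \emph{Holomorphy rings and the Nullstellensatz over large
fields}, arXiv:2610.21039 (2026).

\bibitem{DL}
A.~Ducros and F.~Loeser, \emph{Nash structure of curves over a valued field and tame henselian
rationality}, arXiv:2608.00659 (2026).

\bibitem{EP}
A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer Monographs in Mathematics, Springer,
2005.

\bibitem{kedlaya}
K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals, IV: local semistable
reduction at nonmonomial valuations}, Compos. Math. \textbf{147} (2011); arXiv:0712.3400.

\bibitem{KK}
H.~Knaf and F.-V.~Kuhlmann, \emph{Large imperfect fields are existentially closed in function fields
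after finite constant extension}, arXiv:2606.01310 (2026).

\bibitem{kuhlmann-places}
F.-V.~Kuhlmann, \emph{Places of algebraic function fields in arbitrary characteristic}, Adv. Math.
\textbf{188} (2004); arXiv:1003.5686.

\bibitem{kuhlmann-I}
F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer.
Math. Soc. \textbf{362} (2010).

\bibitem{kuhlmann-tame}
F.-V.~Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math.
\textbf{719} (2016); arXiv:1304.0194.

\bibitem{kuhlmann-II}
F.-V.~Kuhlmann, \emph{Elimination of ramification II: henselian rationality}, Israel J. Math.
\textbf{234} (2019); arXiv:1701.05508.

\bibitem{KP}
F.-V.~Kuhlmann and A.~Prestel, \emph{On places of algebraic function fields}, J. Reine Angew. Math.
\textbf{353} (1984).

\bibitem{neukirch}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss. 322, Springer, 1999.

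\bibitem{pop}
F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996).

\bibitem{temkin-stable}
M.~Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010).

\bibitem{temkin-insep}
M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra \textbf{373} (2013).

\end{thebibliography}

\end{document}
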